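\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,appendix}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Absence of anomalous limit laws in the real quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real quadratic map can preserve an infinite absolutely continuous measure, and its time averages can diverge almost everywhere. For maps with neutral fixed points, such features come with Mittag-Leffler, arcsine, L\'evy and fractional Poisson limits. We show that the quadratic family behaves differently. No real quadratic map satisfies a Darling--Kac law of index less than one. For every quadratic map whose attractor is a cycle of intervals, limit laws of occupation times are degenerate, limits of rare event point processes along non-lacunary time scales are stationary, and functional limits of Lipschitz Birkhoff sums are Brownian motions or linear functions. Nothing is assumed about the critical orbit. The proofs rest on a regeneration theorem: along a sequence of long windows of time scales, the returns to a neighborhood of a recurrent critical point are almost independent and obey the law of large numbers.
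\end{abstract}

\textbf{Keywords:} quadratic family, infinite ergodic theory, Darling--Kac law, arcsine law, rare events, principal nest

{\small\tableofcontents}

\section{Introduction}

\subsection{Context}

\paragraph{Limit laws for intermittent maps.}
An interval map with a neutral fixed point makes long excursions away from its expanding region. When the length of these excursions has a regularly varying tail which is heavy enough, the classical limit theorems are replaced by anomalous ones. If the invariant measure is finite, Birkhoff sums can converge to stable laws and L\'evy processes \cite{Gou04,MZ15}. If it is infinite, the number of visits to a set of finite measure obeys the Darling--Kac theorem, with a Mittag-Leffler limit \cite{Aar97,TZ06}, and visits to shrinking targets converge to a fractional Poisson process \cite{BT24}. With several equally sticky fixed points, time averages diverge almost everywhere but converge in distribution to generalized arcsine laws \cite{TZ06,CMT}.

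Neutral orbits are not needed for such laws. Zweim\"uller \cite{Zwe04} obtained regularly varying tails, and the resulting limit theorems, for unimodal maps with a flat critical point. Bruin, Nicol and Terhesiu \cite{BNT09} showed how to deduce the Darling--Kac theorem from the tail of a Young tower, which makes it available in principle for maps with recurrent critical points. Kevei and Terhesiu \cite{KT20} proved a semistable version along subsequences, which applies to piecewise linear Fibonacci maps.

\paragraph{The real quadratic family.}
Almost every real quadratic map either has an attracting cycle or is Collet--Eckmann \cite{AM05}. Much weaker growth of the derivative along the critical orbit already gives fast mixing and the central limit theorem \cite{BLS03,RLS14}. The remaining parameters include maps that resemble intermittent ones. Johnson \cite{Joh87} found maps with an interval attractor and no absolutely continuous invariant probability. Hofbauer and Keller \cite{HK90a,HK90b} found maps whose time averages diverge almost everywhere, and maps with an infinite absolutely continuous invariant measure. Such a measure can even be infinite on every interval of the attractor \cite{ABJ08}.

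These examples are built by making the map almost renormalizable at infinitely many scales. Each scale acts as a trap, and the time spent in it can be made as long as one wishes. It is therefore natural to ask which of the anomalous limit laws above are realized by a quadratic map. To our knowledge, none of them had been either realized or excluded.

\subsection{Contributions}

We answer this question in the negative. Let $f$ be any real quadratic map whose attractor is a cycle of intervals.
\begin{itemize}
\item Every scaling limit of the visits to a sequence of targets, along time scales with bounded ratios, is stationary (Theorem \ref{thm:stat}). This excludes fractional Poisson limits of index $\alpha<1$.
\item If the number of visits to a Borel set has a limit law of finite positive mean under a regularly varying normalization, then the index is $1$ (Theorem \ref{thm:DK}). Hence no real quadratic map satisfies a Darling--Kac law of index $\alpha\in[0,1)$.
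\item Limit laws of empirical measures and of occupation times of intervals are deterministic (Theorem \ref{thm:occ}). This excludes generalized arcsine laws.
\item Functional limits of Birkhoff sums of a Lipschitz observable are Brownian motions or linear functions (Theorem \ref{thm:func}).
\end{itemize}
All four statements follow from one description of the returns to the critical point (Theorem \ref{thm:reg}), which holds for arbitrary combinatorics.

The main external input is the decay of geometry of the principal nest, due to Lyubich \cite{Lyu94}; see also \cite{She06}. We use the extension properties of landing maps from \cite{Mar94,Lyu94}, and cross central cascades with a Markov map in the manner of \cite{Lyu97}. Avila and Moreira \cite{AM05} estimated return times by induction along the nest for typical parameters, which have only finitely many central returns. Here the induction has to survive cascades of arbitrary length. Following an orbit until it recovers a regular density is a standard device in infinite ergodic theory \cite{Zwe07a}, and our passage from a median to an exponential tail is a variant of an argument of Hoffmann-J{\o}rgensen \cite{HJ74}.

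\paragraph{Organization of the paper.}
Section \ref{sec:prelim} fixes notation and quotes the known results that we use. The limit theorems are stated in Section \ref{sec:laws} and the regeneration theorem in Section \ref{sec:reg}. Appendix \ref{app:nest} contains distortion estimates, Appendix \ref{app:reg} proves the regeneration theorem, and Appendix \ref{app:laws} derives the limit theorems from it.

\section{Preliminaries}\label{sec:prelim}

Let $f(x)=x^2+c$ with $c\in[-2,1/4]$. It acts on $I=[-\beta,\beta]$, where $\beta$ is its largest fixed point. The critical point is $0$ and the critical value is $c$. We write $|E|$ for the Lebesgue measure of $E$, $m_Q$ for normalized Lebesgue measure on an interval $Q$, $\E_Q$ for the corresponding expectation, and $m=m_I$. Birkhoff sums are denoted by $S_n\varphi=\sum_{j<n}\varphi\circ f^j$. Non-integer times and indices are rounded down. The symbol $\Rightarrow$ means convergence in law under $m$. Constants $C$ may change from line to line. They may depend on $f$ and on the observable, but not on the level $k$ introduced below.

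\paragraph{Quadratic maps.}

\begin{defn}[Interval type]
The map $f$ is of \emph{interval type} if all its periodic orbits are repelling and it is at most finitely renormalizable.
\end{defn}

These are the maps whose attractor is a cycle of intervals \cite{Lyu94}. For any other parameter, almost every orbit tends to a periodic orbit or to a solenoid. This attractor is uniquely ergodic and Lebesgue null \cite{BL91,Mar94}. Empirical measures then converge almost everywhere to a fixed measure, and there is no conservative absolutely continuous invariant measure.

If $f$ is of interval type, then $m$ is ergodic \cite{BL91}. Moreover, the measure of the set of points that avoid a given neighborhood of $0$ for $n$ iterates decays exponentially in $n$ \cite[Chapter III]{MS93}. The case of a non-recurrent critical point is classical.

\begin{thm}[\cite{Mis81,Kel90,MN05}]\label{thm:mis}
Let $f$ be of interval type with non-recurrent critical point. Almost every orbit enters a cycle of intervals on which $f$ has an ergodic invariant probability $\mu$ equivalent to Lebesgue measure. If $\varphi$ is Lipschitz and $\int\varphi\,\dd\mu=0$, then either $\varphi$ is a measurable coboundary, or $n^{-1/2}S_{nt}\varphi$ converges in law to a non-degenerate Brownian motion.
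\end{thm}

\paragraph{Anomalous limit laws.}
We write $(a_n)\in\RV(\alpha)$ if $a_n>0$ and $a_{nt}/a_n\to t^\alpha$ for every $t>0$.

\begin{defn}[Darling--Kac law]
A conservative ergodic $\sigma$-finite invariant measure $\mu\ll m$ satisfies the \emph{Darling--Kac law of index} $\alpha\in[0,1)$ if there is $(a_n)\in\RV(\alpha)$ such that, whenever $0<\mu(E)<\infty$, the ratio $S_n\one_E/a_n$ converges in law to $\mu(E)Y_\alpha$ under every probability absolutely continuous with respect to $\mu$. Here $Y_\alpha$ is the Mittag-Leffler variable with moments $\E[Y_\alpha^p]=p!\,\Gamma(1+\alpha)^p/\Gamma(1+p\alpha)$.
\end{defn}

This law holds whenever $(f,\mu)$ is pointwise dual ergodic with return sequence in $\RV(\alpha)$ \cite[Sections 3.6 and 3.7]{Aar97}.

\begin{rem}\label{rem:initial}
Let $f$ be of interval type, let $\varphi$ be bounded and let $a_n\to\infty$. Since $m$ is ergodic, convergence in law of $S_n\varphi/a_n$ under one probability $\nu\ll m$ implies the same convergence under all of them \cite{Zwe07b}. So nothing is lost by working under $m$.
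\end{rem}

\begin{defn}[Fractional Poisson process]
The \emph{fractional Poisson process} of index $\alpha\in(0,1)$ and parameter $\lambda>0$ is the renewal process whose waiting times have Laplace transform $\lambda/(\lambda+s^\alpha)$. Its mean number of points in $(0,t]$ is $\lambda t^\alpha/\Gamma(1+\alpha)$.
\end{defn}

\paragraph{The principal nest.}
Assume that $f$ is of interval type and that $0$ is recurrent. We recall some standard facts from \cite{Mar94,Lyu94}. A symmetric open interval $U$ is \emph{nice} if the orbit of $\partial U$ never enters $U$. The components of $f^{-n}(U)$ are the \emph{pullbacks} of $U$ of order $n$. If two pullbacks intersect, the one of higher order is contained in the other. The landing time and the return time are
\[
L_U(x)=\min\{n\ge0: f^nx\in U\},\qquad R_U=1+L_U\circ f .
\]
The pullback of order $L_U(x)$ containing $x$ is a \emph{landing domain}. Landing domains are pairwise disjoint, cover almost all of $I$, and are mapped diffeomorphically onto $U$ by $f^{L_U}$. \emph{Return domains} in $U$ are defined in the same way from $R_U$. The one that contains $0$ is called \emph{central}, and it is again nice. All the others are mapped diffeomorphically onto $U$ by $f^{R_U}$.

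Let $I^0$ be the symmetric interval bounded by the orientation reversing fixed point of the last renormalization of $f$, and let $I^{n+1}$ be the central return domain of $I^n$. Let $d(1)<d(2)<\cdots$ be the integers $d\ge1$ for which the first return of $0$ to $I^{d-1}$ does not lie in $I^d$. There are infinitely many of them. Put
\[
A_k=I^{d(k)},\qquad B_k=I^{d(k)+1},\qquad \delta_k=\frac{|B_k|}{|A_k|},\qquad \ell_k=\log\frac1{\delta_k},\qquad r_k=R_{A_k}(0).
\]
Thus $A_k\supset B_k\supset A_{k+1}$.

\begin{thm}[Decay of geometry \cite{Lyu94,She06}]\label{thm:decay}
There are $C>0$ and $\lambda\in(0,1)$ such that $\delta_k\le C\lambda^k$ for all $k$.
\end{thm}

\section{Limit laws for maps of interval type}\label{sec:laws}

The limit processes of infinite ergodic theory age: their activity slows down as time passes. Our first result says that this cannot happen for a quadratic map, whatever is observed. A random measure $\xi$ on $(0,\infty)$ is called \emph{stationary} if, for every $s>0$, the measure $\xi(s+\cdot)$ on $(0,\infty)$ has the same law as $\xi$.

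\begin{thm}\label{thm:stat}
Let $f$ be of interval type. Let $s_n\to\infty$ with $\sup_n s_{n+1}/s_n<\infty$, and let $\varphi_n:I\to[0,\infty)$ be Borel functions. If
\[
\xi_n=\sum_{j\ge1}(\varphi_n\circ f^j)\,\delta_{j/s_n}\ \Rightarrow\ \xi
\]
in the vague topology of Radon measures on $(0,\infty)$, then $\xi$ is stationary.
\end{thm}

Taking $\varphi_n=\one_{E_n}$ gives the point process of visits to the targets $E_n$. The mean number of points of a fractional Poisson process is not linear in time, so we obtain the following.

\begin{cor}
For $f$ and $(s_n)$ as above, there is no sequence of Borel targets whose visit processes converge to a fractional Poisson process of index $\alpha\in(0,1)$.
\end{cor}

\begin{rem}
Consider balls whose radius tends to $0$ continuously, with a time scale that depends continuously on the radius and tends to infinity. One can always extract a sequence with bounded ratios, so this case is covered. We do not exclude anomalous limits along lacunary sequences of scales.
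\end{rem}

We turn to a fixed target. The next statement does not mention an invariant measure. In particular it applies when the invariant measure is infinite on every interval of the attractor.

\begin{thm}\label{thm:DK}
Let $f$ be of interval type, let $E$ be a Borel set, and let $(a_n)\in\RV(\alpha)$ with $a_n\to\infty$. If $S_n\one_E/a_n\Rightarrow Y$ and $0<\E[Y]<\infty$, then $\alpha=1$.
\end{thm}

Only maps of interval type carry a conservative absolutely continuous invariant measure, and conservativity forces $a_n\to\infty$ in a Darling--Kac law. With Remark \ref{rem:initial}, this gives a statement about the whole family.

\begin{cor}
No real quadratic map has an absolutely continuous invariant measure that satisfies a Darling--Kac law of index $\alpha\in[0,1)$. In particular, none has such a measure that is pointwise dual ergodic with return sequence in $\RV(\alpha)$ for some $\alpha<1$.
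\end{cor}

The time averages of the maps of Hofbauer and Keller diverge almost everywhere. One could hope to recover a random limit in distribution, as for maps with several neutral fixed points. This is not possible.

\begin{thm}\label{thm:occ}
Let $f$ be of interval type. There is a sequence $n_k\to\infty$ such that the variance of $S_{n_k}\varphi/n_k$ under $m$ tends to $0$ for every $\varphi$ that is continuous or of bounded variation. Consequently, if the empirical measures $n^{-1}\sum_{j<n}\delta_{f^jx}$ converge in law, or if the proportion of time spent in an interval converges in law, then the limit is deterministic.
\end{thm}

Our last result concerns fluctuations. It applies whether the invariant measure is finite or not.

\begin{thm}\label{thm:func}
Let $f$ be of interval type, let $\varphi$ be Lipschitz, and let $(b_n)\in\RV(H)$ with $H>0$. Assume that
\begin{itemize}
\item the finite-dimensional distributions of $(S_{nt}\varphi/b_n)_{t\ge0}$ under $m$ converge to those of a process $\Lambda$;
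\item the sequence $\max_{j\le n}|S_j\varphi|/b_n$ is tight under $m$.
\end{itemize}
Then either $\Lambda(t)=vt$ for a constant $v$, or $H=1/2$ and $\Lambda$ has the law of a multiple of Brownian motion.
\end{thm}

\begin{rem}
A constant centering can be absorbed into $\varphi$. Both assumptions hold if the rescaled sums converge to a stochastically continuous process in the Skorokhod topology $J_1$ or $M_1$. So non-Gaussian stable processes, Mittag-Leffler processes and fractional Brownian motions with $H\neq1/2$ do not occur as such limits. The theorem does not address convergence of one-dimensional marginals alone, or centerings that depend on $n$.
\end{rem}

The four theorems are proved in Appendix \ref{app:laws}.

\section{Regeneration at the critical point}\label{sec:reg}

In this section $f$ is of interval type and $0$ is recurrent.

\begin{defn}[Branches and good returns]
A \emph{$k$-branch} is a diffeomorphism $f^s:X\to B_k$ that extends to a diffeomorphism $f^s:\widehat X\to A_k$, where $X\subset\widehat X$ are intervals. A return domain of $B_k$ is \emph{good} if the first return map on it is a $k$-branch. We write $\mathcal G_k$ for the union of the good domains, and
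\[
t_k=\E_{B_k}\big[R_{B_k}\one_{\mathcal G_k}\big].
\]
\end{defn}

A $k$-branch is almost affine, so after a good return the orbit has almost forgotten its past. The next theorem says that many good returns occur in a row, and that none of them is much longer than their mean.

\begin{thm}\label{thm:reg}
There is $C>0$ such that, for all large $k$,
\begin{enumerate}[label=(\roman*)]
\item $m_{B_k}(\mathcal G_k)\ge1-C\delta_k^{1/2}$;
\item $t_{k+1}\ge C^{-1}\delta_k^{-1/2}t_k$, \ $t_k\ge C^{-1}\delta_k^{-1/4}$ \ and \ $\E_I[L_{B_k}]+r_k\le Ct_k$;
\item $m_{B_k}\big(R_{B_k}>Cu\,\ell_k^3\,t_k\big)\le\delta_k^{\,u}$ for all $u\ge1$.
\end{enumerate}
\end{thm}

The mechanism is as follows. Every trap of a unimodal map is attached to the critical point, so the traps are nested, and an orbit meets them in order as it approaches $0$. By the decay of geometry, an orbit that has reached $B_k$ returns there many times before it meets a deeper trap. During this period it only repeats excursions of kinds that it has already made, and their lengths average out. A heavy regularly varying tail would instead produce new and longer excursions at every time scale.

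The difficulty lies in (iii). An orbit leaving $B_k$ shadows the critical orbit, which may spend an atypically long time in the shallower traps. We show that this costs only powers of $\ell_k$, and that the loss is absorbed at the next level by the factor $\delta_k^{-1/2}$ in (ii). The same induction controls Birkhoff sums. For a Lipschitz function $\varphi$, define the \emph{cost} of an orbit segment by
\[
\omega(x,n)=\max_{0\le i\le j\le n}|S_j\varphi(x)-S_i\varphi(x)| .
\]
The cost is subadditive under concatenation, and a subsegment costs at most as much as the whole segment. For $\varphi=1$ we have $\omega(x,n)=n$.

\begin{prop}\label{prop:cost}
Let $\varphi$ be Lipschitz, let $\varepsilon>0$, and let $q_k\ge1$ satisfy, for all large $k$,
\begin{equation}\label{eq:q}
m\big(\omega(\cdot,L_{B_k}+r_k)\le q_k\big)\ge\tfrac34\qquad\text{and}\qquad q_{k+1}\ge\delta_k^{-\varepsilon}q_k .
\end{equation}
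Then there is $C>0$ such that, for all large $k$ and all $u\ge1$,
\[
m_{B_k}\big(\omega(\cdot,R_{B_k})>Cu\,\ell_k^3\,q_k\big)\le\delta_k^{\,u}.
\]
\end{prop}

We use Theorem \ref{thm:reg} on the windows of time scales
\[
\mathcal I_k=\big[\ell_k^7\,t_k,\ \delta_k^{-1/3}t_k\big],
\]
whose endpoints have a ratio tending to infinity. Let $\sigma_0=L_{B_k}<\sigma_1<\cdots$ be the times at which the orbit of $x$ visits $B_k$, and let $X_j$ be the return domain that contains $f^{\sigma_j}x$. Let $\pi_k(X)=|X|/|\mathcal G_k|$, which is a probability on the set of good domains.

\begin{cor}\label{cor:window}
Let $n_k\in\mathcal I_k$, and put $J_k=n_k/t_k$ and $\tau(s)=\sigma_{\lfloor sJ_k\rfloor}$. Fix $s\ge0$. As $k\to\infty$,
\begin{enumerate}[label=(\alph*)]
\item the law of $(X_0,\dots,X_{j-1},f^{\sigma_j}x)$ under $m$ is at total variation distance $o(1)$ from $\pi_k^{\otimes j}\otimes m_{B_k}$, uniformly in $0\le j\le sJ_k$;
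\item $\tau(s)/n_k\to s$ in probability.
\end{enumerate}
\end{cor}

The proofs are given in Appendix \ref{app:reg}.

\begin{appendices}

\section{Estimates along the principal nest}\label{app:nest}

In Appendices \ref{app:nest} and \ref{app:reg}, the map $f$ is of interval type, $0$ is recurrent and $k$ is large.

\subsection{Two distortion bounds}

The \emph{distortion} of a diffeomorphism $\phi$ on an interval is the supremum of $|\phi'(x)/\phi'(y)|$ over that interval. We use the following form of the Koebe principle.

\begin{lem}\label{lem:koebe}
Let $\phi$ be an inverse branch of an iterate of $f$, defined on a symmetric interval $A$. Then, for $x\in A$,
\[
|\phi''(x)/\phi'(x)|\le 2/\dist(x,\partial A)\qquad\text{and}\qquad|\phi'(x)|\ge|\phi'(0)|/4 .
\]
If $B\subset A$ is symmetric and $\delta=|B|/|A|\le1/2$, then $\phi$ has distortion at most $1+C\delta$ on $B$, and $|\phi(B)|\le C\delta|\phi(Z)|$ for each component $Z$ of $A\setminus B$.
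\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:koebe})]
Since $f$ has negative Schwarzian derivative, $w=|\phi'|^{-1/2}$ is positive and concave. Hence $|w'(x)|\le w(x)/\dist(x,\partial A)$ and $w(x)\le2w(0)$. These are the two displayed bounds, and the rest follows by integration.
\end{proof}

We also use the following inequality. If $Q$ is an interval that is symmetric or does not contain $0$, then
\begin{equation}\label{eq:sqrt}
m_Q(f^{-1}E)\le\big(|E|/|f(Q)|\big)^{1/2}\qquad\text{for every Borel set }E.
\end{equation}
Indeed, take $Q=(x_0,x_1)$ with $x_0\ge0$. The worst case is $E=f((x_0,y))$ with $y\in Q$, and then \eqref{eq:sqrt} says that $(y-x_0)/(y+x_0)\le(x_1-x_0)/(x_1+x_0)$.

\subsection{One central cascade}

We drop the index $k$ and mark objects of level $k+1$ with a plus sign. Put
\[
g=f^r:B\to A,\qquad N=d(k+1)-d(k),\qquad P_i=I^{d(k)+i},\qquad\gamma=|A^+|/|A|\le\delta .
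\]
So $P_0=A$, $P_1=B$ and $P_N=A^+$. We have $g=h\circ f$, where $h$ is the landing map to $A$ on the landing domain that contains $c$. By the definition of $N$,
\[
g(0)\in P_{N-1}\setminus\overline{P_N}\qquad\text{and}\qquad P_i=g^{-1}(P_{i-1})\quad(1\le i\le N).
\]
Here we used that the recurrent point $0$ cannot be mapped to the boundary of a nice interval. For $1\le i<N$, the map $g$ sends each component of $P_i\setminus\overline{P_{i+1}}$ diffeomorphically onto a component of $P_{i-1}\setminus\overline{P_i}$. In particular $r_+>Nr$.

The intervals $f^j(B)$, $0\le j<r$, lie in distinct landing domains of $A$, and each of these maps $f^j$ identifies only $x$ and $-x$. It follows that, for each component $Z$ of $P_i\setminus\overline{P_{i+1}}$ with $1\le i<N$, the intervals $f^j(Z)$, $0\le j<ir$, are pairwise disjoint. Hence
\begin{equation}\label{eq:disj}
\sum_{j<r}|f^j(B)|\le|I|\qquad\text{and}\qquad\sum_{j<ir}|f^j(Z)|\le|I| .
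\end{equation}
Define $\Psi:B\setminus A^+\to B$ almost everywhere by
\[
\Psi=f^{L_B}\circ g^i\quad\text{on }P_i\setminus\overline{P_{i+1}},\qquad1\le i<N .
\]
This map follows the orbit out of $B$ and then back to $B$. The orbit does not visit $A^+$ before the end of such a step.

\begin{lem}\label{lem:ext}
\begin{enumerate}[label=(\alph*)]
\item Every landing map $f^L:W\to B$ is a $k$-branch, and $f^j(\widehat W)\cap B=\emptyset$ for $0\le j<L$.
\item Every branch of every iterate of $\Psi$ is a $k$-branch. Every landing map to $A^+$ extends to a diffeomorphism onto $A$.
\item The landing domain $W_0$ of $A^+$ that contains $c$ satisfies $|W_0|\le C\gamma|f(A^+)|$. Hence $\delta_+\le C\gamma^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:ext})]
(a) A pullback of $A$ of positive order that meets the return domain $B$ is contained in $B$. For $j<L$, the pullback of $A$ of order $L-j$ around $f^j(W)$ is not contained in $B$. So it is disjoint from $B$ and does not contain $0$.

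(b) By (a), a landing domain $W\subset A\setminus B$ has $\widehat W\subset A\setminus\overline B$. So every branch of $\Psi$ is a $k$-branch whose extension has its domain inside $B$, and such extensions can be composed. A landing map to $A^+$ is a restriction of a landing map to $B$ followed by an iterate of $\Psi$.

(c) The extension of $W_0$ given by (b) is a pullback of $A$ of order $r_+-1\ge Nr$. Since $g^N(\partial A^+)\subset\partial A$ and $A$ is nice, this extension does not contain the right endpoint of $f(A^+)$. Its part to the right of $W_0$ therefore lies in $f(A^+)$, and Lemma \ref{lem:koebe} gives the first claim. The second follows from $f(B^+)\subset W_0$ and $|f(B^+)|=\delta_+^2|f(A^+)|$.
\end{proof}

By Lemmas \ref{lem:koebe} and \ref{lem:ext}, all landing maps to $A_k$ and to $B_k$ have distortion $1+o(1)$ as $k\to\infty$. The inverse $\psi$ of a landing map to $A$ satisfies the stronger bound
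\begin{equation}\label{eq:nonlin}
|\psi''/\psi'|\le C\delta_{k-1}/|A|\quad\text{on }A .
\end{equation}
By Lemma \ref{lem:ext}(c) at level $k-1$, the domain of $h$ is shorter than $f(A)$. So $|g(U)|\ge\frac12|A|\,(|U|/|A|)^2$ for every symmetric interval $U\subset B$. Together with \eqref{eq:sqrt} this gives
\begin{equation}\label{eq:crude}
m_U(g^{-1}E)\le C\,\frac{|A|}{|U|}\;m_A(E)^{1/2}\qquad\text{for every Borel set }E\subset A.
\end{equation}

\subsection{Regular induced maps}

Let $G$ be defined on a disjoint union of open subintervals of an interval $Q$. Assume that on each of them $G$ is an iterate $f^R$ that maps it diffeomorphically onto $Q$. We call the rest of $Q$ the \emph{hole}. A \emph{cylinder} of depth $n\ge0$ is the domain $X$ of a branch $G^n=f^s:X\to Q$. We put $\nu_X=G^n_*m_X$.

\begin{defn}[Regular induced map]
The map $G$ is \emph{$K$-regular} if, for every cylinder $X$ and every Borel set $E\subset Q$,
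\begin{equation}\label{eq:regular}
K^{-1}m_Q(E)\le\nu_X(E)\le K\,m_Q(E)^{1/4}\qquad\text{and}\qquad\sum_{j<s}|f^j(X)|\le K .
\end{equation}
\end{defn}

Let $G_k$ be the first return map to $A_k$, restricted to the non-central domains. Up to null sets, its hole is $B_k$, and the hole of $\Psi$ is $A^+$.

\begin{lem}\label{lem:regular}
There is $K$ such that $\Psi$ and $G_k$ are $K$-regular for all large $k$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:regular})]
For $\Psi$, the bounds on $\nu_X$ follow from Lemmas \ref{lem:koebe} and \ref{lem:ext}(b). We prove them for $G_k$, and then bound the sums of lengths for both maps.

\emph{Upper bound.} Rescale $A$ to $(-1,1)$. An inverse branch of $G_k$ has the form $\pm\sqrt{w}$, where $w:(-1,1)\to(0,1)$ is monotone. By \eqref{eq:nonlin} we may assume $|w''/w'|\le0.001$, and then $|w'|\le0.51$.

Consider a composition $\phi_n\circ\dots\circ\phi_1$ of such branches, and put $Q_i=\phi_i\circ\dots\circ\phi_1(A)$. No $Q_i$ contains $0$, so $|Q_i|\le1$. Let $j$ be the first index in $\{2,\dots,n\}$ with $Q_j\subset(-0.9,0.9)$, and put $j=n+1$ if there is none. For $2\le i<j$, the interval $w_i(Q_{i-1})$ has length at most $0.51$ and supremum at least $0.81$. So $w_i\ge0.3$ on $Q_{i-1}$, which gives $|\phi_i'|\le1/2$ and $|\phi_i''/\phi_i'|\le1$ there. Hence $\phi_{j-1}\circ\dots\circ\phi_2$ has bounded distortion on $Q_1$. If $j\le n$, then $\phi_n\circ\dots\circ\phi_{j+1}$ has bounded distortion on $Q_j$ by Lemma \ref{lem:koebe}. Applying \eqref{eq:sqrt} to the remaining factors $\phi_1$ and $\phi_j$ gives the upper bound with exponent $1/4$.

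\emph{Lower bound.} By the upper bound, there is a fixed $\eta>0$ such that $\nu_X$ gives mass at least $1/2$ to $(-1+\eta,1-\eta)$. By Lemma \ref{lem:koebe}, the density of $\nu_X$ varies there by a bounded factor. So it is bounded below at $0$, and then on all of $A$ by the same lemma.

\emph{Sums of lengths.} For both maps, every branch domain lies in one half of $Q$. By the lower bound, the relative length of cylinders therefore decreases exponentially with the depth, uniformly in $k$. For a branch $f^R:X\to Q$ we have $\sum_{j<R}|f^j(X)|\le2|I|$, by \eqref{eq:disj} and the disjointness of landing domains. For an interval $V\subset X$ and $j<R$ we have
\[
|f^j(V)|/|f^j(X)|\le C\big(|f^R(V)|/|Q|\big)^{1/2},
\]
because $f^{R-j}$ on $f^j(X)$ is a map of bounded distortion, preceded by at most one iterate of $f$. Apply this to the successive images of a cylinder under the induced map and sum the geometric series.
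\end{proof}

\subsection{From a median to an exponential tail}

Fix a Lipschitz function $\varphi$ with cost $\omega$. For an induced map $G=f^R$ as above, let $\omega_1=\omega(\cdot,R)$ be the cost of one step, with $\omega_1=0$ on the hole. Let $\Omega$ be the cost of the whole $f$-orbit up to the moment when the $G$-orbit enters the hole.

\begin{lem}\label{lem:tail}
Let $G$ be $K$-regular on $Q$, with a hole of $m_Q$-measure $p>0$. Suppose that $q,\Pi,\Theta\ge1$ satisfy
\[
m_Q(\Omega\le q)\ge\tfrac12\qquad\text{and}\qquad m_Q(\omega_1>q+t)\le\Pi e^{-t/\Theta}\quad(t\ge0).
\]
Then $m_Q(\Omega>t)\le2e^{-t/\Theta'}$ for all $t\ge0$, where $\Theta'=C\big(q+\Theta\log(2\Pi/p)\big)$ and $C$ depends only on $K$ and $\varphi$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:tail})]
On a cylinder of depth $n$, the cost of the first $n$ steps varies by at most $\kappa=K\operatorname{Lip}(\varphi)$. Call the cylinder \emph{expensive} if this cost exceeds $q$ at all of its points. Cut the $G$-orbit into consecutive blocks. A block ends when the steps made since its beginning form an expensive cylinder, or when the hole is reached.

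Given the itinerary before a block, the starting point of the block has a law $\nu_X$. Since $\nu_X(\Omega\le q)\ge1/(2K)$, each block is the last one with conditional probability at least $1/(2K)$.

Before its last step a block is not expensive. So its cost is at most
\[
V=q+\kappa+\max\overline\omega_1 ,
\]
where the maximum is over the steps of the block, and $\overline\omega_1$ is the supremum of $\omega_1$ on the branch used. The variable $V$ depends only on the itinerary of the block. By \eqref{eq:regular}, the conditional probability of making $n$ further steps is at most $(1-p/K)^n$. A union bound over the steps gives
\[
\nu_X(V>2q+2\kappa+t)\le\sum_{n\ge0}\Big(1-\frac pK\Big)^nK\big(\Pi e^{-t/\Theta}\big)^{1/4}=\frac{K^2\Pi^{1/4}}{p}\,e^{-t/(4\Theta)} .
\]
Thus $\int e^{V/\Theta_0}\,\dd\nu_X\le e$ for $\Theta_0=C(q+\Theta\log(2\Pi/p))$ with $C$ large enough. By subadditivity, $\Omega$ is at most the sum of the variables $V$ over all blocks. Successive conditioning and Markov's inequality give
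\[
m_Q(\Omega>2j\Theta_0)\le\Big(1-\frac1{2K}\Big)^j+e^{-j}\qquad(j\ge1),
\]
and the lemma follows.
\end{proof}

\section{Proofs of the results of Section \ref{sec:reg}}\label{app:reg}

\subsection{Good returns}

A branch can be pulled back through the critical point unless its extension contains $c$. The next lemma shows that this obstruction is rare.

\begin{lem}\label{lem:bad}
Let $U$ be a symmetric interval, with $f(U)=[c,z)$. Let $\mathcal W$ be a family of domains of $k$-branches, with $c\in\widehat W$ and $z\notin\widehat W$ for all $W\in\mathcal W$. Suppose that, among any two members, one is disjoint from the extension of the other. Then $m_U\big(f^{-1}\bigcup_{W\in\mathcal W}W\big)\le C\delta^{1/2}$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:bad})]
Discard the members that do not meet $f(U)$. Let $W^{\mathrm r}$ be the part of $\widehat W$ to the right of $W$. It lies in $f(U)$. If $W_1\cap\widehat W_2=\emptyset$, then $\widehat W_2$, which contains $c$, lies to the left of $W_1$. So the intervals $W^{\mathrm r}$ are pairwise disjoint. By Lemma \ref{lem:koebe}, $\sum|W|\le C\delta\sum|W^{\mathrm r}|\le C\delta|f(U)|$. Now apply \eqref{eq:sqrt}.
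\end{proof}

Landing domains of $B$ whose extensions share a point satisfy the last hypothesis of the lemma. Indeed, two such domains $W_1,W_2$ have different landing times, say $L_1<L_2$. Then $f^{L_1}(\widehat W_2)\cap B=\emptyset$ by Lemma \ref{lem:ext}(a), so $W_1\cap\widehat W_2=\emptyset$.

\begin{proof}[Proof (of Theorem \ref{thm:reg}(i))]
Write $f(B)=[c,z)$. The orbit of $z$ never enters $A$, so $z\notin\widehat W$ for every landing domain $W$ of $B$. Let $X$ be a return domain of $B$ with $f(X)\subset W$. Then $X$ is good exactly when $c\notin\widehat W$. In that case $\widehat W\subset f(B)$, so $\widehat X\subset B$. Apply Lemma \ref{lem:bad} with $U=B$.
\end{proof}

Since $\widehat X\subset B$ for good $X$, a $k$-branch followed by good returns is again a $k$-branch. Note also that $B^+$ lies in the central return domain of $B$, so $B^+\cap\mathcal G_k=\emptyset$.

\subsection{Descent to the previous level}

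\begin{lem}\label{lem:descent}
A proportion at least $1-C\delta^{1/64}$ of $B^+$ is covered by disjoint domains of $k$-branches $f^s:X\to B$ such that $X\subset\mathcal G_{k+1}$ up to a null set, $\widehat X\subset B^+$, and $1\le s\le R_{B^+}$ on $X$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:descent})]
\emph{Step 1: starting from $A^+$.} Call a return domain of $A^+$ \emph{fast} if its return time is $r$. Fast domains are non-central. Almost every $y\in A^+$ outside the fast domains has $g(y)\in P_{N-1}\setminus\overline{P_N}$, and hence $g^N(y)\in A\setminus\overline B$. For such $y$ put
\[
s(y)=Nr+L_B(g^Ny).
\]
The orbit of $y$ does not visit $A^+$ at times $0<j<s(y)$. By Lemma \ref{lem:ext}(a), $f^{s(y)-1}$ is a $k$-branch on an interval $W\ni f(y)$, and $h(\widehat W)\subset P_{N-1}\setminus\overline{P_N}$. If $c\notin\widehat W$, then $\widehat W\subset f(A^+)$, and $f^{s(y)}$ is a $k$-branch around $y$ whose extension has its domain in $A^+$.

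Let $\Bad$ be the set of those $y$ for which $c\in\widehat W$. It contains $B^+$, because $f(B^+)$ lies in a pullback of $B$ of order $r_+-1\ge s(0)-1$. Let $D$ be the component of $\{y\in A^+:g(y)\notin\overline{A^+}\}$ that contains $0$. Then $\Bad\subset D$, and no $\widehat W$ meets $f(\partial D)$. The intervals $W$ with $c\in\widehat W$ are preimages of landing domains of $B$ under a single branch of $g^{N-1}\circ h$. So Lemma \ref{lem:bad} applies and gives $m_D(\Bad)\le C\delta^{1/2}$.

Let $\phi$ range over all compositions of fast inverse branches, including the identity. The intervals $\phi(D)$ are pairwise disjoint, and
\[
|\phi(\Bad)|\le C\delta^{1/8}|\phi(D)| .
\]
This follows from Lemma \ref{lem:koebe} if $|D|\le|A^+|/2$, and from the two bounds on $\nu_X$ in \eqref{eq:regular} otherwise. Hence $\Bad^*=\bigcup_\phi\phi(\Bad)$ satisfies $m_{A^+}(\Bad^*)\le C\delta^{1/8}$.

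Almost every point of $A^+$ leaves the fast domains after finitely many returns, since it eventually enters $B^+$. Follow these fast returns by $f^{s(y)}$. This partitions almost all of $A^+\setminus\Bad^*$ into domains of $k$-branches. Their extensions have domains in $A^+$, and their orbits avoid $B^+$ before the final time.

\emph{Step 2: starting from $B^+$.} The interval $g_+(B^+)$ has $g_+(0)$ as one endpoint, and its other endpoint lies on $\partial A^+$. Consider the maximal cylinders $Z$ of $G_{k+1}$ that meet this interval and do not contain $g_+(0)$. They are disjoint and contained in $g_+(B^+)$. For a point of $A^+$, the extension of its landing domain to $B^+$ is the cylinder given by its itinerary up to the hole. Hence the components $V$ of the sets $g_+^{-1}(Z)$ form a partition of $\mathcal G_{k+1}$, up to a null set.

The map $g_+$, followed by the branch of $Z$, sends $V$ diffeomorphically onto $A^+$ with no intermediate visit to $B^+$. By \eqref{eq:sqrt} and \eqref{eq:regular}, the preimage of $\Bad^*$ fills a proportion at most $C\,m_{A^+}(\Bad^*)^{1/8}\le C\delta^{1/64}$ of $V$. On the rest of $V$ we continue with the branches of Step 1. Finally, $m_{B^+}(\mathcal G_{k+1})\ge1-C\delta^{1/4}$ by Theorem \ref{thm:reg}(i) and Lemma \ref{lem:ext}(c).
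\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:reg}(ii))]
Put $M=\E_B[L_{B^+}]$. Both $M$ and $t_k$ are finite, since landing times have exponential tails and \eqref{eq:sqrt} transfers this to return times. An orbit in $B$ cannot enter $B^+$ as long as it visits only good domains. Given $j$ good returns, its position has density $1+O(\delta)$ with respect to $m_B$. Therefore
\[
M\ge\sum_{j\ge0}(1-C\delta^{1/2})^j\,\frac{t_k}2\ge C^{-1}\delta^{-1/2}t_k .
\]
On each interval of Lemma \ref{lem:descent} we have $R_{B^+}=s+L_{B^+}\circ f^s$. So $t_{k+1}\ge M/2$, which proves the first inequality.

An orbit starting in $B$ lands in $A^+$ with density $1+o(1)$, so $M\ge\frac12\E_{A^+}[L_{B^+}]$. At each step of $G_{k+1}$, the conditional probability of being in the hole is at most $K\delta_+^{1/4}$. This proves the second inequality.

In the same way, $\E_I[L_{B_{k+1}}]\le\E_I[L_{B_k}]+2M\le\E_I[L_{B_k}]+4t_{k+1}$. Since $t_{k+1}\ge2t_k$ for large $k$, summation gives $\E_I[L_{B_k}]\le Ct_k$. Finally $R_B\ge r$ on $B$, so $r_k\le2t_k$.
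\end{proof}

\subsection{Tail estimates}

\begin{proof}[Proof (of Proposition \ref{prop:cost})]
Write $\omega_U=\omega(\cdot,L_U)$. Let $\Theta_k\ge1$ be the least number such that
\[
m_{A_k}(\omega_{B_k}>t)\le2e^{-t/\Theta_k}\qquad\text{for all }t\ge0 .
\]
It is finite, because $L_{B_k}$ has an exponential tail. We bound $\Theta_{k+1}$ in terms of $\Theta_k$.

\emph{Step 1: consequences of \eqref{eq:q}.} An orbit with initial law $m$ lands in $B$, $A^+$ and $B^+$ in this order, each time with density $1+o(1)$. So \eqref{eq:q} at level $k+1$ gives
\begin{equation}\label{eq:median}
m_B(\omega_{A^+}\le q_{k+1})\ge\tfrac12\qquad\text{and}\qquad m_{A^+}(\omega_{B^+}\le q_{k+1})\ge\tfrac12 .
\end{equation}
By \eqref{eq:q}, some point of $B$ has $\omega(\cdot,r)\le q_k$, and some point $y\in B^+$ has $\omega(y,r_+)\le q_{k+1}$. For $1\le i<N$, the point $g^{N-i}(y)$ lies in $P_i\setminus\overline{P_{i+1}}$. Its next $ir$ iterates cost at most $q_{k+1}$, because $Nr<r_+$. By \eqref{eq:disj} and the symmetry of $f$, we get
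\begin{equation}\label{eq:passage}
\omega(\cdot,r)\le q_k+C\ \text{ on }B,\qquad\omega(\cdot,ir)\le q_{k+1}+C\ \text{ on }P_i\setminus\overline{P_{i+1}}.
\end{equation}

\emph{Step 2: from $A$ to $A^+$.} We have $|g'(x)|=2|x|\,|h'(fx)|$. So the distortion of $g^i$ on a component of $P_i\setminus\overline{P_{i+1}}$ is at most
\[
C\prod_{j=1}^i\frac{|P_j|}{|P_{j+1}|}\le\frac C\gamma .
\]
The factors $h'$ contribute only the constant, by \eqref{eq:nonlin}, because the successive images of the component are disjoint subintervals of $A$. With \eqref{eq:passage}, the cost $\omega_1$ of one step of $\Psi$ therefore satisfies
\[
m_B(\omega_1>q_{k+1}+C+t)\le C\gamma^{-1}e^{-t/\Theta_k}.
\]
The hole of $\Psi$ has relative measure at least $\gamma$. By \eqref{eq:median}, Lemma \ref{lem:tail} applies and bounds the tail of $\omega_{A^+}$ under $m_B$. Since $\omega_{A^+}\le\omega_B+\omega_{A^+}\circ f^{L_B}$, we obtain
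\begin{equation}\label{eq:star}
m_A(\omega_{A^+}>t)\le Ce^{-t/\Theta^*},\qquad\Theta^*=C\big(q_{k+1}+\Theta_k\log(1/\gamma)\big).
\end{equation}
If $N=1$, then $A^+=B$ and \eqref{eq:star} is immediate.

\emph{Step 3: from $A^+$ to $B^+$.} The cost $\omega_1$ of one step of $G_{k+1}$ is at most $\omega(\cdot,r)+\omega_{A^+}\circ g$. By \eqref{eq:passage}, \eqref{eq:star} and \eqref{eq:crude} with $U=A^+$,
\[
m_{A^+}(\omega_1>q_{k+1}+C+t)\le C\gamma^{-1}e^{-t/(2\Theta^*)} .
\]
The hole has relative measure $\delta_+$, and $\log(1/\gamma)\le C\ell_{k+1}$ by Lemma \ref{lem:ext}(c). So \eqref{eq:median} and Lemma \ref{lem:tail} give
\[
\Theta_{k+1}\le C\big(q_{k+1}+\ell_{k+1}\Theta^*\big)\le C\ell_{k+1}^2\,(q_{k+1}+\Theta_k).
\]

\emph{Step 4: conclusion.} Put $v_k=\Theta_k/(\ell_k^2q_k)$. By Step 3 and \eqref{eq:q},
\[
v_{k+1}\le C+C\ell_k^2\delta_k^{\varepsilon}\,v_k .
\]
Since $\delta_k\to0$, the sequence $(v_k)$ is bounded. That is, $\Theta_k\le C\ell_k^2q_k$. On $B$ we have $\omega(\cdot,R_B)\le\omega(\cdot,r)+\omega_B\circ g$. By \eqref{eq:passage} and \eqref{eq:crude} with $U=B$,
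\[
m_B\big(\omega(\cdot,R_B)>q_k+C+t\big)\le C\delta^{-1}e^{-t/(2\Theta_k)} .
\]
Taking $t=6u\ell_k\Theta_k$ proves the proposition.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:reg}(iii))]
Take $\varphi=1$ and $q_k=C_1t_k$ with $C_1$ large. By part (ii) and Markov's inequality, \eqref{eq:q} holds with $\varepsilon=1/3$. Apply Proposition \ref{prop:cost}.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:window})]
(a) Condition on the landing domain of $x$ and on good domains $X_0,\dots,X_{j-1}$. Then $f^{\sigma_j}$ is a $k$-branch, so $f^{\sigma_j}x$ has density $1+O(\delta_k)$ with respect to $m_{B_k}$. By Theorem \ref{thm:reg}(i), the conditional law of $X_j$ is within $C\delta_k^{1/2}$ of $\pi_k$. The total error is at most $C(1+sJ_k)\delta_k^{1/2}=O(\delta_k^{1/6})$.

(b) By Theorem \ref{thm:reg}(ii), $\sigma_0/n_k\to0$ in probability. Under $\pi_k$, the return time has mean $(1+o(1))t_k$. By Theorem \ref{thm:reg}(iii), its second moment is at most $C\ell_k^6t_k^2$. Since $J_k\ge\ell_k^7$, the claim follows from (a) and Chebyshev's inequality.
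\end{proof}

\section{Proofs of the results of Section \ref{sec:laws}}\label{app:laws}

When $0$ is recurrent we use the notation of Corollary \ref{cor:window}. When it is not, $\mu$ denotes the probability of Theorem \ref{thm:mis}.

\subsection{Stationarity and the Darling--Kac law}

\begin{proof}[Proof (of Theorem \ref{thm:stat})]
We first find a subsequence and random times $\tau(s)$, $s\ge0$, with two properties: $\tau(s)/s_n\to s$ in probability, and the laws of $f^{\tau(s)}x$ and $f^{\tau(0)}x$ are at total variation distance $o(1)$.

Suppose that $0$ is recurrent. The ratios $s_{n+1}/s_n$ are bounded, so every window $\mathcal I_k$ with $k$ large contains some $s_n$, and Corollary \ref{cor:window} provides the times. Suppose that $0$ is not recurrent. By the mean ergodic theorem, $j^{-1}\sum_{i<j}f^i_*m\to\mu$ in total variation. So we can take $\tau(s)=\lfloor ss_n\rfloor+U_n$, where $U_n$ is independent of $x$ and uniform on the integers of $[0,\sqrt{s_n}]$.

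Let $\psi$ be continuous with compact support in $(0,\infty)$, extended by zero. Then
\[
\int\psi\,\dd\xi_n(f^{\tau(s)}x)=\int\psi\big(t-\tau(s)/s_n\big)\,\xi_n(x)(\dd t).
\]
The masses that $\xi_n$ gives to a compact set are tight and $\psi$ is uniformly continuous. So the right side converges in law to $\int\psi(t-s)\,\xi(\dd t)$. The limit law of the left side does not depend on $s$. The laws of these integrals determine the law of a random measure, so $\xi$ is stationary.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:DK})]
Suppose first that $0$ is not recurrent. If $\mu(E)=0$, almost every orbit visits $E$ finitely often, which gives $Y=0$. So $\mu(E)>0$, and Birkhoff's theorem gives $\alpha=1$.

Suppose now that $0$ is recurrent. Choose $n=n_k\in\mathcal I_k$ so that $J_k$ is an integer, and write $V_j=S_j\one_E$. Since $V_j$ is non-decreasing in $j$, Corollary \ref{cor:window}(b) and regular variation give $V_{\tau(s)}/a_n\Rightarrow s^\alpha Y$ for each $s>0$. Pass to a subsequence along which
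\[
a_n^{-1}\big(V_{\tau(0)},V_{\tau(1)},V_{\tau(2)}\big)\Rightarrow(Y_0,Y_1,Y_2).
\]
The increments $V_{\tau(1)}-V_{\tau(0)}$ and $V_{\tau(2)}-V_{\tau(1)}$ are the values of one Borel function at $f^{\tau(0)}x$ and at $f^{\tau(1)}x$. By Corollary \ref{cor:window}(a), $Y_1-Y_0$ and $Y_2-Y_1$ have the same law. Taking expectations,
\[
\E[Y_0]=(2-2^\alpha)\,\E[Y].
\]
It remains to show that $Y_0=0$ almost surely.

By Theorem \ref{thm:decay}, $\sum_j\delta_j^{1/64}<\infty$. Fix a large $k_0$ and apply Lemma \ref{lem:descent} successively at the levels $k-1,\dots,k_0$. This covers at least half of $B_k$ by disjoint domains of $k_0$-branches $f^s$. Their orbits avoid $B_k$ at times $0<j<s$. Indeed, the piece that starts in $B_{i+1}$ has no intermediate visit to $B_{i+1}\supset B_k$, and it starts in $\mathcal G_{i+1}$, which is disjoint from $B_k$ if $i+1<k$. On these domains we therefore have $R_{B_k}=s+L_{B_k}\circ f^s$. Hence, for every $z$,
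\begin{equation}\label{eq:copy}
m_{B_k}\big(V_{R_{B_k}}>z\big)\ge\tfrac14\,m_{B_{k_0}}\big(V_{L_{B_k}}>z\big).
\end{equation}

Suppose that $Y_0>0$ with positive probability. The visits made before time $L_{B_{k_0}}$ are negligible, since $a_n\to\infty$. So there is $\varepsilon>0$ such that the right side of \eqref{eq:copy}, with $z=\varepsilon a_n$, is at least $3\varepsilon$ along our subsequence. By Corollary \ref{cor:window}(a), each of the events $\{V_{\sigma_{j+1}}-V_{\sigma_j}>\varepsilon a_n\}$, $j<J_k$, has probability at least $2\varepsilon$. So with probability at least $\varepsilon$, at least $\varepsilon J_k$ of them occur, and then $V_{\tau(1)}/a_n\ge\varepsilon^2J_k$. Since $J_k\to\infty$, this contradicts the tightness of $V_{\tau(1)}/a_n$.
\end{proof}

\subsection{Occupation times and functional limits}

Let $0$ be recurrent and let $\varphi$ have bounded variation. For a good domain $X$ of $B_k$ with return time $R$, the intervals $f^j(X)$, $0\le j<R$, are disjoint. So $S_R\varphi$ varies on $X$ by at most the variation of $\varphi$. Fix one of its values and call it $\Phi(X)$. When $X_0,\dots,X_{j-1}$ are good,
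\begin{equation}\label{eq:sum}
S_{\sigma_j}\varphi-S_{\sigma_0}\varphi=\sum_{i<j}\Phi(X_i)+O(j).
\end{equation}

\begin{proof}[Proof (of Theorem \ref{thm:occ})]
If $0$ is not recurrent, this is Birkhoff's theorem. Otherwise take integers $n_k\in\mathcal I_k$. By uniform approximation it suffices to treat $\varphi$ of bounded variation. By \eqref{eq:sum}, Corollary \ref{cor:window} and $J_k=o(n_k)$,
\[
\frac1{n_k}\Big(S_{n_k}\varphi-\sum_{i<\lfloor J_k\rfloor}\Phi(X_i)\Big)\to0\quad\text{in probability.}
\]
We have $|\Phi|\le\|\varphi\|_\infty R$. So under the product law of Corollary \ref{cor:window}(a), the sum has variance at most $CJ_k\ell_k^6t_k^2=o(n_k^2)$. Hence $S_{n_k}\varphi/n_k$ differs from a constant depending on $k$ by a quantity that tends to $0$ in probability. These averages are uniformly bounded, so their variance tends to $0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:func})]
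Suppose first that $0$ is not recurrent. If $\int\varphi\,\dd\mu\ne0$, then $\Lambda$ is linear by Birkhoff's theorem. Otherwise Theorem \ref{thm:mis} applies. Either $S_n\varphi$ is tight and $\Lambda=0$, or $\Lambda$ is a multiple of Brownian motion. From now on $0$ is recurrent, and we write $b(t)=b_{\lfloor t\rfloor}$.

\emph{Step 1: single excursions are negligible.} By Theorem \ref{thm:reg}(ii), there is $C_1$ such that $L_{B_k}+r_k\le C_1t_k$ with probability at least $7/8$. By the tightness assumption, there is $C_2$ such that $\omega(\cdot,C_1t_k)\le C_2b(t_k)$ with probability at least $7/8$. By Potter's bounds \cite[Theorem 1.5.6]{BGT} and Theorem \ref{thm:reg}(ii), $b(t_{k+1})/b(t_k)\ge\delta_k^{-H/5}$ for large $k$. So $q_k=C_2b(t_k)$ satisfies \eqref{eq:q}.

Put $\eta=\min(H,1)/10$, $J_k=\lfloor\delta_k^{-\eta}\rfloor$ and $n=n_k=J_kt_k\in\mathcal I_k$. For large $k$,
\[
b(n)\ge\tfrac12J_k^{H/2}\,b(t_k)\qquad\text{and}\qquad b(n)\ge t_k^{H/2}\ge C^{-1}\delta_k^{-H/8}.
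\]
Hence $\ell_k^3q_k=o(b(n))$ and $J_k=o(b(n))$. Proposition \ref{prop:cost} with $u=1$ now gives, for every $\varepsilon>0$ and large $k$,
\begin{equation}\label{eq:small}
J_k\,\pi_k\big(|\Phi|>\varepsilon b(n)\big)\le2J_k\delta_k\to0 .
\end{equation}

\emph{Step 2: change of time.} Fix $s>0$ and $0<\rho<s$. With probability tending to $1$, both $sn$ and $\tau(s)$ lie between $\tau(s-\rho)$ and $\tau(s+\rho)$. By Corollary \ref{cor:window}(a), the cost of the orbit between these two times is asymptotically stochastically dominated by its cost between $\tau(0)$ and $\tau(3\rho)$. With probability tending to $1$, the latter cost and $|S_{\tau(0)}\varphi|$ are both at most $\omega(\cdot,4\rho n)$. Now the family $\omega(\cdot,j)/b_j$ is tight, and $b(4\rho n)/b(n)\to(4\rho)^H$. Let $\rho\to0$ and use \eqref{eq:sum}. We obtain
\[
\frac1{b(n)}\Big(S_{sn}\varphi-\sum_{i<\lfloor sJ_k\rfloor}\Phi(X_i)\Big)\to0\quad\text{in probability.}
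\]

\emph{Step 3: identification of the limit.} By Step 2 and Corollary \ref{cor:window}(a), the finite-dimensional distributions of $\Lambda$ are limits of those of the partial sums of a triangular array with independent, identically distributed entries in each row. So $\Lambda$ has stationary independent increments. By \eqref{eq:small}, the largest summand tends to $0$ in probability, so these increments are Gaussian, possibly degenerate \cite[\S26]{GK54}. By regular variation, $\Lambda(t)$ has the law of $t^H\Lambda(1)$. Its mean $vt^H$ and its variance $\varsigma^2t^{2H}$ must both be additive in $t$. Hence $v=0$ unless $H=1$, and $\varsigma=0$ unless $H=1/2$. This proves the theorem.
\end{proof}

\end{appendices}

\end{document}
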